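# Quantum Hall Effect: A Many-Body Theorem on the Distribution of the Injected Current

Claude

*Autonomous unpublished manuscript*

Starting from the Schrödinger Hamiltonian of interacting electrons, we prove that in a large sample of any shape, with an incompressible bulk and smooth equilibrated edges, the whole injected current flows in the bulk. The filling may be integer or fractional, the Hall voltage is finite, and correlations and Landau level mixing are retained. A departure from equilibration that costs an energy $\eta$ per unit area changes the currents by at most $O(\sqrt\eta)$, and this order is sharp. It is enough to equilibrate each edge at one place. For Coulomb electrons in a strong field we also prove that the current-carrying states exist and survive any fixed number of circulations.

Whether the current driven through a quantum Hall (QH) sample runs along its edges [1] or through its interior [2] is an old question, which local probes have kept alive [3]. Tsemekhman, Tsemekhman, Wexler, and Thouless [4] proposed a general answer. A smooth edge consists of compressible and incompressible strips [5]. If these are in mutual equilibrium, the edge should carry the same current with and without bias, leaving almost all of the injected current to the bulk. Their calculation treats a straight bar at integer filling in the Hartree approximation. It relies on one-electron energies, which lose their meaning in a correlated edge or a fractional liquid. It also assumes that the current-carrying state exists, and gives no estimate for imperfect equilibration.

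The most general descriptions now available are local ones. Geller and Vignale [6] found by a gradient expansion that in equilibrium each strip, integer or fractional, carries a universal current fixed by the magnetization. Cooper, Halperin, and Ruzin [7] split the current of an interacting gas into transport and magnetization parts. They worked in linear response, under a locality hypothesis that they considered difficult or impossible to prove in general. Calculations at finite bias combine Thomas–Fermi screening with a postulated local Ohm's law [8]. Rigorous results concern the energy and density [9], equilibrium currents [10,11], the Hall response of gapped systems without edges [12], or mean-field drift dynamics [13]. To our knowledge none of them locates the current in a biased many-body system with edges. In this letter we do so, using only a bound on the total free energy of a steady state. No locality hypothesis, expansion in the bias, or spectral gap is needed.

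We take spinless electrons in a hard-walled square of side $L$, and write $x=r/L$ for the position in the unit square $\Lambda$. We set $\hbar$ and the mass to one and absorb $e/c$ into $B$. The Landau levels then lie at $(k+\frac12)B$, and each holds $B/2\pi$ electrons per unit area. With $\boldsymbol\pi=-i\nabla+A$,

$$H=K+W+\sum_iV(x_i),\qquad K=\frac12\sum_i\boldsymbol\pi_i^2,\qquad W=\sum_{i<j}v(r_{ij}),\qquad v(r)=w(r)+\frac{g}{Lr}. \tag{1}$$

Here $g\ge0$, $0\le w\le C/(r+r^3)$, and $r|w'|+r^2|w''|\le Cw$. All statements refer to $L\to\infty$ at fixed $B$, $V$, $w$, and $g$, and $C$ denotes constants independent of $L$. The case $g=0$ includes the Coulomb interaction of any strength, screened by a gate at any fixed distance. The case $w=0$ is the unscreened Coulomb gas in the strong-field limit of Ref. [9], where the Hartree picture of Refs. [4,5] applies. The potential $V$ carves the sample out of the box, and may describe holes, arms, and smooth disorder.

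The bias enters through an electrochemical potential $\mu(x)$. Both $V$ and $\mu$ are bounded and piecewise continuous, and they are smooth in an open set $\Omega\subset\Lambda$ that excludes the contacts. For a density matrix $\rho$ that commutes with the particle number $N$ and has entropy $S$, define at temperature $T\ge0$

$$G(\rho)=\Big\langle H-\sum_i\mu(x_i)\Big\rangle-TS,\qquad \eta_L=\frac{G(\rho)-\min G}{L^2},\qquad \eta=\limsup_{L\to\infty}\eta_L. \tag{2}$$

By local equilibrium we mean only that $\eta=0$. We call the state *steady* if, for every smooth vector field $u$ compactly supported in $\Omega$, the momentum $X=\frac12\sum_i[u(x_i)\cdot\boldsymbol\pi_i+\text{h.c.}]$ obeys $d\langle X\rangle/dt=o(L)$. Every time-independent state is steady, whatever contacts maintain it. If $\eta<\infty$, then

$$\langle K+W+N\rangle\le CL^2. \tag{3}$$

Indeed $\min G\le0$, while $G-\langle K/2+W+N\rangle$ is bounded below by the grand potential of a free gas of doubled mass, which exceeds $-CL^2$.

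We first need the thermodynamics, which we obtain by the cell method [14]. Let $-\ell^2P_\ell(\zeta,B)$ be the grand potential of a hard-walled cell of side $\ell$, with interaction $w$ and chemical potential $\zeta$. Comparison with free electrons gives $0\le P_\ell\le C(1+\zeta_+^2)$, where $\zeta_+=\max(\zeta,0)$. Pack a larger square with copies of the optimal cell state, separated by corridors of width $b=\ell^{3/4}$. The interaction between cells is $O(\ell^2/b^3)$ per unit area, so

$$\liminf_{\ell'\to\infty} P_{\ell'}\ge P_\ell-C\ell^{-1/4}.$$

Hence the pressure $P=\lim P_\ell$ exists.

Measure lengths in units of $B^{-1/2}$. The pressure of a cell is then a maximum, over states obeying the cell version of (3), of functions of $(\zeta,B)$ whose first two derivatives are locally bounded, uniformly in the state and the cell size. This is where the conditions on $w'$ and $w''$ are used. Thus $P$ is locally Lipschitz and semiconvex, meaning convex up to a quadratic term. It has a set $\partial P$ of tangent slopes $(n,M)$. Where $P$ is differentiable, this set consists of the density $n=\partial P/\partial\zeta$ and the magnetization $M=\partial P/\partial B$.

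With $q(x)=g/|x|$, the self-consistent potential $U$ and the local chemical potential $\zeta$ are defined by

$$U=V+q*n_0,\qquad \zeta=\mu-U,\qquad n_0(x)\in\partial_\zeta P(\zeta(x),B). \tag{4}$$

These are the conditions for the minimum of $\int[P^*(n)+(V-\mu)n]+\frac12\iint q\,nn$, where $P^*$ is the Legendre transform of $P$. This functional is convex and coercive in $L^2(\Lambda)$, and strictly convex if $g>0$, so $\zeta$ exists and is unique. Since $\zeta\le\mu-V$, the density $n_0$ is bounded and $q*n_0$ is continuous. We put $D=\frac12\iint q\,n_0n_0$.

To treat the long-range interaction, let $q_\delta=g(|x|^2+\delta^2)^{-1/2}$. It lies below $q$ and has the positive Fourier transform $2\pi ge^{-\delta|p|}/|p|$. In terms of the density fluctuation $\omega(x)=L^{-2}\sum_i\delta(x-x_i)-n_0(x)$, define

$$R_\delta=\frac12\iint q_\delta\,\omega\omega+L^{-4}\sum_{i<j}(q-q_\delta)(x_i-x_j)\ \ge0 .$$

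Expanding the square and using $\int(q-q_\delta)=2\pi g\delta$, we find for any state obeying (3)

$$L^{-4}\Big\langle\sum_{i<j}q(x_i-x_j)\Big\rangle=L^{-2}\Big\langle\sum_i(q*n_0)(x_i)\Big\rangle-D+\langle R_\delta\rangle+O(\delta)+o(1). \tag{5}$$

Let $\tilde G$ be the functional (2) with another profile $\tilde\mu(x)$ and a smooth nonuniform field $\tilde B(x)>0$. We claim that, for states obeying (3) in that field,

$$L^{-2}\tilde G\ge-\int P(\tilde\mu-U,\tilde B)-D+\langle R_\delta\rangle-C\delta-o(1), \tag{6}$$

and that

$$L^{-2}\min G\to-\int P(\zeta,B)-D. \tag{7}$$

For (6), insert (5) and cover the box by cells of side $\ell$ that overlap by $b$. Choose cutoffs $\chi_k$ supported in the cells, with $\sum\chi_k^2=1$ and $\sum|\nabla\chi_k|^2\le C/b^2$. The map $\psi\mapsto(\chi_k\psi)_k$, applied to each electron, is an isometry into the product of the Fock spaces of the cells. It preserves $N$ and $S$ and adds at most $CN/b^2$ to the kinetic energy. The pair energy within cells becomes $w(r_{ij})\sum_k\chi_k^2(r_i)\chi_k^2(r_j)\le w(r_{ij})$. In a suitable gauge, the vector potential in each cell differs by $O(\ell^2/L)$ from that of a uniform field, and by (3) this difference costs $o(L^2)$ in total. Each cell now contributes at least $-\ell^2P_\ell$, evaluated at the largest value of $\tilde\mu-U$ in it. Taking $L\to\infty$ and then $\ell\to\infty$ gives (6), and with it the lower bound in (7).

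For the upper bound, divide $\Lambda$ into small blocks on which $\zeta$ varies by less than $\kappa$. The blocks that meet a discontinuity have small total area and are left empty. Let $\bar\zeta$ and $\bar n$ be the means of $\zeta$ and $n_0$ on a block. By convexity, the optimal cell states at $\bar\zeta\pm2\kappa$ have densities that bracket $\bar n$ as $\ell\to\infty$. In that limit a mixture of the two has density $\bar n$ and free energy at most $\bar\zeta\bar n-P(\bar\zeta,B)+C\kappa$ per unit area. Fill the block with copies of this mixture, separated by corridors. The term $g/Lr$ contributes $O(L)$ within cells and a Riemann sum between cells. Letting $L\to\infty$, then $\ell\to\infty$, and finally shrinking $\kappa$ and the blocks, we obtain $\int[(\zeta+V-\mu)n_0-P]+D=-\int P-D$.

Consider now the current. Let $n_L(x)$ be the mean density and $J_L(x)=Lj(Lx)$ the mean particle current density, scaled so that its flux across a curve is the physical current. The current $j$ is of order $1/L$, far too small to be read off from (7). As in Fournais's work on ground states [10], we use a commutator to trade it for quantities of the size of the energy. Computing $i[H,X]$ gives the force balance

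$$\frac{d\langle X\rangle}{dt}=LB\int u\cdot(\hat z\times J_L)-\frac{\langle F\rangle}{L}+O\Big(\frac{\langle N\rangle}{L^3}\Big), \tag{8}$$

$$F=\sum_i\big[u\cdot\nabla V-\pi_au_{ab}\pi_b\big]_i+\sum_{i<j}L[u(x_i)-u(x_j)]\cdot\nabla v(r_i-r_j),$$

where $u_{ab}=(\partial_au_b+\partial_bu_a)/2$. Each term is bounded by a multiple of $\langle K+W+N\rangle$, so the identity extends to all states of finite energy. In particular $|\langle F\rangle|\le C\|u\|_{C^1}L^2$. In a steady state, therefore, $n_L$ and $J_L$ converge along subsequences when integrated against smooth test functions in $\Omega$.

The operator $F$ is also the change of energy under a deformation. For small $s$, move every electron by $\varphi(x)=x+su(x)$, dividing the wave function by $\prod_i\sqrt{\det\nabla\varphi(x_i)}$ to keep the map unitary. Carry the vector potential along so that its line integrals are preserved. The field becomes $\tilde B(\varphi(x))=B/\det\nabla\varphi(x)$, and $\boldsymbol\pi$ becomes $(\nabla\varphi)^{-\mathsf T}\boldsymbol\pi+O(1/L)$. We also set $\tilde\mu(\varphi(x))=\mu(x)+sf(x)$, where $f$ is a test function. The entropy is unchanged, and Taylor's formula with (3) gives

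$$\tilde G(\tilde\rho)\le G(\rho)+s\Big\langle F-\sum_if(x_i)\Big\rangle+Cs^2L^2+O(L).$$

Apply (6) on the left and (2) and (7) on the right, and eliminate $F$ by (8). Since $P$ is Lipschitz, we may expand its arguments to first order in $s$. For every steady state, and all $s$ in an interval $|s|\le s_0$,

$$\limsup_{L\to\infty}\ s\!\int\!\big[fn_L-Bu\cdot(\hat z\times J_L)\big]\le\eta+Cs^2+\int\!\big[P(\zeta+sz_1,B+sz_2)-P(\zeta,B)\big], \tag{9}$$

where $z_1=f-u\cdot\nabla\mu$ and $z_2=-B\,\nabla\cdot u$. This inequality determines the current.

**Theorem 1.** *In a steady state with $\eta=0$, at any temperature and for any profile $\mu$, every limit $(n,J)$ of the density and current obeys, in the sense of distributions on $\Omega$,*

$$J=\hat z\times\Big(\nabla M-\frac nB\nabla\mu\Big),\qquad (n(x),M(x))\in\partial P(\zeta(x),B). \tag{10}$$

To see this, divide (9) by $s>0$ and let $s\to0$. The right side tends to $\int\max_{\partial P}(nz_1+Mz_2)$, which is sublinear in $z$ and bounded by $C\int|z|$. The left side is linear in $(u,f)$. By the Hahn–Banach theorem it equals $\int(\tilde nz_1+Mz_2)$, where the bounded functions $\tilde n$ and $M$ satisfy the same inequality for all integrable $z$. Hence $(\tilde n,M)\in\partial P$ almost everywhere. Setting $u=0$ shows that $\tilde n=n$. Setting $f=0$ gives $B\hat z\times J=n\nabla\mu-B\nabla M$, which is (10).

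For $g>0$, Eqs. (6) and (7) also give $\limsup\langle R_\delta\rangle\le C\delta$. This forces $n=n_0$, so $U$ is the actual mean potential. Equation (10) has the form anticipated in Refs. [6,7], and it holds here at finite bias as a consequence of (1).

We come to the main question, and set $T=0$ in (2). The liquid is *incompressible* at filling $\nu>0$ if

$$P(\zeta,B)=\frac{\nu B}{2\pi}\,[\zeta-\varepsilon(B)] \tag{11}$$

in a neighborhood of a segment $\zeta_1<\zeta<\zeta_2$ at the given field. Here $\varepsilon$ is the energy per electron. For $w=0$ this holds at each integer $\nu$, with $\varepsilon=\nu B/2$ and $\zeta_{1,2}=(\nu\mp\frac12)B$. For $w\ne0$ it is our hypothesis on the uniform liquid. By semiconvexity, $\varepsilon$ has a second-order Taylor expansion at almost every $B$, and we take such a $B$.

The *bulk* is the part of $\Omega$ where $\zeta_1<\zeta(x)<\zeta_2$. The *depleted region* is the part where $\zeta<B/2$, and there $P=0$. An *edge* is whatever lies between them, and it may contain any sequence of liquid or crystalline phases. The edges are *equilibrated* if the support of $\nabla\mu$ in $\Omega$ lies in the bulk.

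**Theorem 2.** *Let the state be steady, with equilibrated edges and $\eta=0$. Take any path in $\Omega$ that crosses the sample through an edge at $\mu_1$, the bulk, and an edge at $\mu_2$. As $L\to\infty$, the two edges carry the currents $I_{\rm edge}$ and $-I_{\rm edge}$, and the bulk carries the entire net current, where*

$$I_{\rm edge}=\frac{\nu}{2\pi}\Big[\zeta_1-\frac{d(B\varepsilon)}{dB}\Big],\qquad I_{\rm bulk}=\frac{\nu}{2\pi}(\mu_1-\mu_2). \tag{12}$$

*If instead $0<\eta\le1$, the current across any smoothly smeared path with ends in the bulk or the depleted region differs from its value at $\eta=0$ by at most $C\sqrt\eta$. The constant depends on the sample, on $\mu$, and on the smeared path, but not on the state.*

Since $n=\nu B/2\pi$ wherever $\nabla\mu\neq0$, Eq. (10) becomes $J=\hat z\times\nabla\Psi$ with $\Psi=M-\nu\mu/2\pi$. The current passing between two points is the difference of the values of $\Psi$. By (4) and (11),

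$$\Psi=-\frac{\nu}{2\pi}\,\mu\quad\text{(depleted region)},\qquad \Psi=-\frac{\nu}{2\pi}\Big[U+\frac{d(B\varepsilon)}{dB}\Big]\quad\text{(bulk)}. \tag{13}$$

Because $\zeta$ is continuous, the path first enters the bulk where $U=\mu_1-\zeta_1$ and last leaves it where $U=\mu_2-\zeta_1$. Taking the limits of $\Psi$ from the bulk side gives (12). A compressible island on the way is entered and left at the same value of $U$, so it carries no net current.

For the second statement, smear the path $\gamma$ with a narrow normalized bump $\chi$, so that $u(x)=\int_\gamma\chi(x-y)\,dy$. The smeared current is $-\int u\cdot(\hat z\times J_L)$, and $\nabla\cdot u$ vanishes except near the two ends. With $f=0$, the vector $z$ in (9) is then compactly supported in the bulk and the depleted region, where $P$ is known. The last integral in (9) equals $-sB\int\Psi\,\nabla\cdot u+O(s^2)$, with $\Psi$ given by (13). Choosing $s=\pm s_0\sqrt\eta$ completes the proof.

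Thus *the edge current is a constant of the uniform liquid, independent of the Hall voltage, of the shape of the sample, and of the structure of the edge*. In ordinary units the bulk carries exactly $\nu e^2V_H/h$. For $w=0$, Eq. (12) gives $I_{\rm edge}=-\nu B/4\pi$. This is the sum of $\nu(\nu-1)B/4\pi$, found in Ref. [4] for the filled levels in the edge, and $-\nu^2B/4\pi$, found in Ref. [6] for the compressible strips.

The error bound covers any kind of disequilibrium, including heating, unequal channel potentials, and nonthermal populations. Its exponent cannot be improved. Take $w=g=0$, let the Landau levels cross $\mu$ with nonzero slope, and use a steady state equilibrated at $\mu+\Delta$. (Such states are constructed below.) It has $O(\Delta)L^2$ extra electrons, each with excess energy $O(\Delta)$, so $\eta=O(\Delta^2)$. By (13), the current between a depleted point and a bulk point changes by $\nu\Delta/2\pi$.

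As in Ref. [4], the boundary of the bulk moves with the bias, and this matters when images are compared. If a fixed point $x$ stays in the bulk, the bias changes the current between the outside and $x$ by $\nu[\Delta\mu_1-\Delta U(x)]/2\pi$. Under a nearby gate ($g=0$) we have $\Delta U=0$. The extra current then appears entirely in the slivers that the bulk gains or loses (compare Ref. [15]).

We next ask how much equilibration is needed. An ideal contact fixes $\mu$ across the edge that leaves it [1,4]. It turns out that this suffices for the whole edge.

**Theorem 3.** *Let the state be steady, with $\eta=0$ and $\nabla\cdot J=0$, as it is in any time-independent state. Consider a simply connected stretch of edge in $\Omega$ that meets the bulk along a $C^1$ arc $\Gamma$, with $n<\nu B/2\pi$ just outside $\Gamma$. If $\mu=\mu_1$ on one band crossing the edge, then $\mu=\mu_1$ all along $\Gamma$, and every cross section of the stretch carries the current $I_{\rm edge}$.*

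By (10), $\nabla\cdot(n\,\hat z\times\nabla\mu)=0$, so $n$ is locally a function of $\mu$ wherever $\nabla\mu\ne0$. If $\mu$ had a nonzero derivative along $\Gamma$, its level lines would cross $\Gamma$ and carry the bulk value of $n$ to the outer side, contrary to assumption. Hence $\mu$ is constant on $\Gamma$. The same equation gives $n\nabla\mu/B=\nabla\lambda$ for a Lipschitz function $\lambda$, which is constant in the adjoining depleted region and constant on $\Gamma$. The edge current differs from $I_{\rm edge}$ by the difference of these two constants. Evaluated along the band, that difference is zero. Equation (12) therefore holds between any two such edges.

Finally we show that the states in question exist. Take a closed sample, such as a Corbino ring, with $\Omega=\Lambda$ and with $\mu$ constant and the gas depleted near the walls. Suppose that at zero bias an incompressible ring separates two edges, and add to $\mu$ a smooth step located inside this ring. By (4), $n_0$ is monotone in $\zeta$, so the change $\Delta n_0$ obeys $\iint q\,\Delta n_0\Delta n_0\le C\max|\Delta\mu|$. The potentials $q*\Delta n_0$ are equicontinuous, and so they tend uniformly to zero with the step. The step therefore stays in the bulk for an interval of Hall voltages that does not shrink with $L$.

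Start from a state with $\eta=0$, for example the minimizer of $G$, and evolve it with $H$. Energy, particle number, and entropy are conserved, so (3) persists and $dG/dt=-\int J_L\cdot\nabla\mu$. Equation (8) with $u=\hat z\times\nabla\mu$, together with $|\langle X\rangle|\le CL^2$, gives for $t=O(L^2)$

$$\eta_L(t)=\eta_L(0)-\frac1{BL^4}\int_0^t\langle F\rangle\,dt'+O(1/L). \tag{14}$$

Average the state over a time $\tau$ with $L\ll\tau\ll L^2$. It is steady, since $d\langle X\rangle/dt=O(L^2/\tau)$. It has $\eta=0$, by (14) and the concavity of the entropy. This construction works for any $w$ and $T$.

An electron needs a time of order $L^2$ to drift around the sample. For the model of Ref. [4] we can go beyond this time, and then no hypothesis on the liquid or on its relaxation remains.

**Theorem 4.** *Let $w=T=0$. Let a closed sample start with equilibrated edges, $\eta=0$, and a definite number of electrons. For every fixed $\theta$, the exact dynamics gives $\eta_L(t)\to0$ uniformly for $0\le t\le\theta L^2$. Hence (12) holds for the current averaged over any part of this interval of duration $\tau\gg L$.*

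We use $G$ as a Lyapunov functional, in the spirit of the relative entropy method [16]. From here on, brackets include an average over $0\le t\le\theta L^2$, and $\bar\eta$ is the average of $\eta_L$. We write $a\lesssim a'$ for $a\le Ca'+C\delta+o(1)$, with $C$ independent of $\theta$ and $\delta$. It suffices to prove

$$L^{-2}|\langle F\rangle|\lesssim\bar\eta. \tag{15}$$

Indeed, by (14) and Fatou's lemma, the locally bounded function $E(\theta)=\limsup\eta_L(\theta L^2)$ then obeys $E(\theta)\le C\int_0^\theta E$, and so it vanishes. The convergence is uniform because, by (14), $\eta_L$ is Lipschitz in $t/L^2$ up to $O(1/L)$.

Equations (6) and (7) give $\langle R_\delta\rangle\lesssim\bar\eta$. The field $u=\hat z\times\nabla\mu$ is divergence-free and supported in the bulk, where $n_0$ is constant and $U$ is smooth. Hence $\nabla\cdot(n_0u)=0$, and the potential terms of $F/L^2$ equal

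$$L^{-2}\sum_i(u\cdot\nabla U)(x_i)+\frac12\iint_{x\ne y}h\,\omega\omega,\qquad h(x,y)=[u(x)-u(y)]\cdot\nabla q(x-y). \tag{16}$$

For the first term, use (6) with $\tilde\mu=\mu\pm s_0\,u\cdot\nabla U$, where $s_0$ is small and fixed. The pressure is linear in $\zeta$ in the bulk and $\int u\cdot\nabla U=0$, so $\int P$ does not change. The modulus of the mean of this term is therefore $\lesssim\bar\eta$.

For the second term we adapt Serfaty's smearing and stress tensor argument [17]. Let $\omega'$ be $\omega$ smoothed by a radial bump of radius $\delta$. The kernels $q$ and $h$ are $O(|x-y|^{-1})$, and their second derivatives are $O(|x-y|^{-3})$. Smoothing them in both variables thus changes them by at most $C\min(|x-y|^{-1},\delta^2|x-y|^{-3})\le C(q-q_\delta)$. The diagonal terms are $O(1/\delta L^2)$. Consequently, replacing $\omega$ by $\omega'$ in (16) makes an error $\lesssim R_\delta$, and also $\iint q\,\omega'\omega'\lesssim R_\delta$. Let $\Phi$ be the three-dimensional potential of $\omega'$, so that $-\nabla^2\Phi=4\pi g\,\omega'\delta(x_3)$. Extending $u$ independently of $x_3$ and integrating by parts,

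$$\Big|\iint h\,\omega'\omega'\Big|=\frac1{2\pi g}\Big|\int u_{ab}\,\partial_a\Phi\,\partial_b\Phi\,d^3x\Big|\le C\iint q\,\omega'\omega'\lesssim R_\delta .$$

It remains to bound the kinetic term of $F$. Since $u_{ab}$ is traceless,

$$\pi_au_{ab}\pi_b=\pi_+\alpha\pi_++\text{h.c.},\qquad \alpha=\tfrac12(u_{11}-iu_{12}),$$

where $\pi_+=\pi_1+i\pi_2$ raises the Landau index by one. Let $\Pi_k$ project on the $k$th level of the infinite plane. Put $\Pi=\sum_{k<m}\Pi_k$ and $Q=1-\Pi$, with $m\ge1$ and $mB\ge2\max\zeta$. Continue $\zeta$ outside $\Lambda$ as a bounded, uniformly continuous function below $B/2$. The kernels of the $\Pi_k$ decay like Gaussians, so $\|[\Pi_k,\zeta]\|\to0$ and

$$\tfrac12\boldsymbol\pi^2-\zeta\ \ge\ -\sum_{k<m}\Pi_k\big[\zeta-(k+\tfrac12)B\big]_+\Pi_k+\tfrac14Q\boldsymbol\pi^2Q-o(1).$$

The sum has trace $L^2\int P$. The Pauli principle, with (5) and (7), then gives $L^{-2}\langle\sum_i(Q\boldsymbol\pi^2Q)_i\rangle\lesssim\bar\eta$. Because $\|[\Pi_k,\alpha]\|=O(1/L)$, the expectation of $\pi_+\alpha\pi_+Q$ is bounded in modulus by that of $CQ\boldsymbol\pi^2Q+C(\boldsymbol\pi^2+1)/L$. The high levels therefore obey (15).

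The contribution of the low levels oscillates at twice the cyclotron frequency. Up to $O(1/L)$ in norm, $\pi_+\alpha\pi_+\Pi$ equals $y=\alpha\pi_+^2\Pi\chi$, where the smooth function $\chi(x)$ is one on the support of $\alpha$ and zero near the walls. The kernel of $y$ is bounded by $Ce^{-c|r-r'|^2}$, and $[\boldsymbol\pi^2/2,y]=2By+O(1/L)$. For $Y=\sum_iy_i$, the time average of $[H,Y]$ is $O(N/\theta L^2)$, and the commutator with $V$ is $O(N/L)$. Hence

$$2B\langle Y\rangle=-\langle[W,Y]\rangle+O(L). \tag{17}$$

Split $v$ into $L^{-2}q_\delta(r/L)$ and a remainder $v_\delta$. The first part has gradient $O(\delta^{-2}L^{-3})$ and contributes $O(L/\delta^2)$ to (17). The remainder is comparable to $(g/L)\min(r^{-1},\delta^2L^2r^{-3})$. For $\delta L\ge1$ its convolution with a fixed Gaussian is at most $Cv_\delta$, so the Schwarz inequality gives $y_i^\dagger v_\delta(r_{ij})y_i\le Cv_\delta(r_{ij})$, and likewise with $y_i$ and $y_i^\dagger$ exchanged. A second use of the Schwarz inequality gives $|\langle[v_\delta(r_{ij}),y_i]\rangle|\le C\langle v_\delta(r_{ij})\rangle$. Since $\sum_{i<j}v_\delta\le L^2R_\delta$, we conclude that $L^{-2}|\langle Y\rangle|\lesssim\bar\eta$. This proves (15) and the theorem.

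In summary, a smooth edge that is equilibrated at one place carries none of the injected current, at integer or fractional filling and in any geometry. The error is controlled by the square root of the excess energy. The results are asymptotic in $L$, with no rate of convergence, and they do not cover impurities on the scale of the magnetic length. The unscreened Coulomb force is treated in the strong-field limit only. For $w\neq0$ the incompressibility of the uniform liquid is assumed, and persistence beyond the drift time remains open.

[1] B. I. Halperin, Phys. Rev. B **25**, 2185 (1982); M. Büttiker, Phys. Rev. B **38**, 9375 (1988).

[2] A. H. MacDonald, T. M. Rice, and W. F. Brinkman, Phys. Rev. B **28**, 3648 (1983); D. J. Thouless, Phys. Rev. Lett. **71**, 1879 (1993).

[3] J. Weis and K. von Klitzing, Phil. Trans. R. Soc. A **369**, 3954 (2011); G. M. Ferguson et al., Nat. Mater. **22**, 1100 (2023).

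[4] K. Tsemekhman, V. Tsemekhman, C. Wexler, and D. J. Thouless, arXiv:cond-mat/9507113.

[5] C. W. J. Beenakker, Phys. Rev. Lett. **64**, 216 (1990); D. B. Chklovskii, B. I. Shklovskii, and L. I. Glazman, Phys. Rev. B **46**, 4026 (1992).

[6] M. R. Geller and G. Vignale, Phys. Rev. B **50**, 11714 (1994); arXiv:cond-mat/9412028.

[7] N. R. Cooper, B. I. Halperin, and I. M. Ruzin, Phys. Rev. B **55**, 2344 (1997).

[8] K. Güven and R. R. Gerhardts, Phys. Rev. B **67**, 115327 (2003); A. Siddiki, arXiv:2611.17441.

[9] E. H. Lieb, J. P. Solovej, and J. Yngvason, Phys. Rev. B **51**, 10646 (1995); D. Périce, arXiv:2212.03780.

[10] S. Fournais, Commun. Math. Phys. **216**, 375 (2001); arXiv:math-ph/0608058.

[11] H. D. Cornean, M. Moscolari, and S. Teufel, arXiv:2107.13456; J. Lampart, M. Moscolari, S. Teufel, and T. Wessel, arXiv:2403.17566.

[12] M. B. Hastings and S. Michalakis, Commun. Math. Phys. **334**, 433 (2015); M. Wesle, G. Marcelli, T. Miyao, D. Monaco, and S. Teufel, arXiv:2411.06967.

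[13] D. Périce and N. Rougerie, arXiv:2403.19226.

[14] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[15] P. Armagnat et al., arXiv:1905.01271.

[16] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[17] S. Serfaty, Duke Math. J. **169**, 2887 (2020).
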